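\documentclass[a4paper,leqno]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\espcond}[2]{\mathbb{E}\!\left[#1\,\middle|\,#2\right]}
\newcommand{\prsc}[2]{\langle #1,#2\rangle}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Vol}{Vol}
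\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hess}{Hess}

\title{A short proof of the asymptotics for the expected volume\\ and Euler characteristic of random submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Letendre found the asymptotics of the expected volume and Euler characteristic of two families of random submanifolds: common zero sets of Riemannian random waves, and real zero sets of random holomorphic sections of $\cE\otimes\cL^d$ over a real projective manifold. We give a short proof of his four theorems, in every codimension and with the same error terms. The Euler characteristic is obtained by counting the critical points of a scalar Gaussian field on a sphere bundle. The only random determinant that appears is reduced, one row at a time, by Gaussian integration by parts. No curvature tensor is needed, and one argument covers both settings.
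\end{abstract}

\section{Introduction}

Kac \cite{Kac} determined how many real roots a polynomial of large degree with independent Gaussian coefficients has on average. Kostlan \cite{Kos} and Shub and Smale \cite{SS} then treated orthogonally invariant systems in several variables. When there are fewer equations than unknowns, the solutions form a random submanifold, and the number of roots has two natural substitutes: the volume and the Euler characteristic. Letendre \cite{Let} computed the asymptotics of both expectations, for Riemannian random waves and for real algebraic submanifolds. The purpose of this paper is to prove his results more simply.

We first recall the statements; full definitions are in section~\ref{sec random}. For $1\leq r\leq n$, and with $n-r$ even in the second formula, set
\[
A_{n,r}=\frac{\Vol(\Sph^{n-r})}{\Vol(\Sph^n)},\qquad
B_{n,r}=(-1)^{\frac{n-r}{2}}\,\frac{\Vol(\Sph^{n-r+1})\Vol(\Sph^{r-1})}{\pi\Vol(\Sph^n)\Vol(\Sph^{n-1})}.
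\]
Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and let $V_\lambda\subset L^2(M)$ be spanned by the Laplace eigenfunctions with eigenvalue at most $\lambda$. Write $Z_f$ for the common zero set of $r$ independent standard Gaussian elements $f_1,\dots,f_r$ of $V_\lambda$.

\begin{thm}[Letendre]\label{thm vol waves}
As $\lambda\to+\infty$,
\[
\esp{\Vol(Z_f)}=A_{n,r}\left(\frac{\lambda}{n+2}\right)^{\frac r2}\Vol(M)+O\!\left(\lambda^{\frac{r-1}{2}}\right).
\]
\end{thm}

Closed manifolds of odd dimension have Euler characteristic zero, so the next statement concerns the other parity.

\begin{thm}[Letendre]\label{thm euler waves}
If $n-r$ is even then, as $\lambda\to+\infty$,
\[
\esp{\chi(Z_f)}=B_{n,r}\left(\frac{\lambda}{n+2}\right)^{\frac n2}\Vol(M)+O\!\left(\lambda^{\frac{n-1}{2}}\right).
\]
\end{thm}

In the second setting, $\X$ is a complex projective manifold of dimension $n$, $\cL$ is a positive Hermitian holomorphic line bundle on $\X$, and $\cE$ is a Hermitian holomorphic bundle of rank $r$. All of these are defined over the reals. The real locus $\R\X$ is assumed non-empty, and carries the metric induced by the curvature of $\cL$. Write $Z_s\subset\R\X$ for the real zero set of a standard Gaussian element $s$ of $\R H^0(\X,\cE\otimes\cL^d)$.

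\begin{thm}[Letendre]\label{thm vol alg}
As $d\to+\infty$,
\[
\esp{\Vol(Z_s)}=A_{n,r}\,d^{\frac r2}\Vol(\R\X)+O\!\left(d^{\frac r2-1}\right).
\]
\end{thm}

\begin{thm}[Letendre]\label{thm euler alg}
If $n-r$ is even then, as $d\to+\infty$,
\[
\esp{\chi(Z_s)}=B_{n,r}\,d^{\frac n2}\Vol(\R\X)+O\!\left(d^{\frac n2-1}\right).
\]
\end{thm}

For hypersurfaces, Theorem~\ref{thm vol waves} goes back to B\'erard \cite{Ber}; see also Zelditch \cite{Zel}. In projective space, exact formulas are due to Kostlan \cite{Kos} for the volume, and to Podkorytov \cite{Pod} and B\"urgisser \cite{Bur} for the Euler characteristic. Gayet and Welschinger \cite{GW} counted, index by index, the critical points of a fixed Morse function restricted to $Z_s$. As explained in \cite{Let}, their result and B\"urgisser's together give the leading term in Theorem~\ref{thm euler alg}.

The proof in \cite{Let} applies the Chern--Gauss--Bonnet theorem to the zero set, and writes the Gauss equation in the algebra of double forms. It then needs the joint law of the Jacobian and the pseudo-inverse of a Gaussian matrix, and a sum over pairs of permutations. Dang and Rivi\`ere \cite{DR} reproved Theorem~\ref{thm euler waves} for $r=1$ and $M$ oriented, as a consequence of their study of the conormal cycle. The Gaussian kinematic formula \cite{Tay,AT} offers another route to Theorem~\ref{thm euler waves}, once the field is normalized and the Lipschitz--Killing curvatures of the induced metric are estimated. That formula rests on a long development of its own. It also requires independent, identically distributed components, which a section of a general $\cE\otimes\cL^d$ does not have.

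Our proof of the Euler characteristic formulas has three steps. A section $s$ of a Euclidean bundle defines the function $F(x,u)=\prsc{s(x)}{u}$ on the unit sphere bundle. First, Morse theory expresses $\chi(Z_s)$ through a signed count of the critical points of $F$. Second, the gradient and Hessian of $F$ are \emph{linear} in the $2$-jet of $s$. The Kac--Rice density is therefore the integral of a polynomial over a half-space against the Gaussian density of this jet. It depends smoothly on the variance, which yields the error terms at once. Third, when the jet is that of a stationary field, the Hessian $H$ of $-F$ satisfies
\[
\esp{\psi(F)\det H}=\esp{\psi^{(n)}(F)\,F^{r-1}}
\]
for every test function $\psi$. The constant $B_{n,r}$ is thus, up to an explicit factor, one Taylor coefficient of $t^{r-1}e^{-t^2/2}$.

Several of these ideas have earlier sources. Passing to $M\times\Sph^{r-1}$ is Roy's union-intersection principle, which Taylor and Worsley \cite{TW} applied to excursion sets of $\chi^2$ fields and their relatives. This is the work closest to ours in method; see also \cite{MS}. The value of the expected determinant is equivalent to known formulas for $\chi^2$ fields \cite{Wor,Tay}, and the cancellation of the fourth spectral moments behind it goes back to Adler \cite{Adl}. Our contribution is to use the sphere bundle at level zero, with no independence or constant variance assumption, and to replace the computation of the determinant by a short recursion. For the volume we use the usual Kac--Rice argument, as in \cite{Let}, and read the constant off linear forms on a sphere in the spirit of \cite{EK}.

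Apart from textbook facts, we quote two results. One is the local Weyl law with derivatives, which is also an input of \cite{Let}. The other is H\"ormander's $L^2$ estimate for $\bar\partial$. From it we derive the Bergman kernel estimates directly, by the classical extremal argument (see \cite{Tia,Bern}), so that no family of peak sections has to be orthonormalized. These estimates also follow from the much deeper expansions of \cite{DLM,BBS}.

Section~\ref{sec random} sets up a framework containing both models, and section~\ref{sec kernels} estimates their covariances. Section~\ref{sec morse} contains the Morse-theoretic formula. The four theorems are proved in section~\ref{sec proofs}, and an appendix gives a proof of the Kac--Rice formula.

\tableofcontents

\section{Random submanifolds}\label{sec random}

\subsection{General setting}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n\geq1$, and $E\to M$ is a real vector bundle of rank $r\in\{1,\dots,n\}$ with a Euclidean metric. Neither is assumed orientable. By a \emph{Gaussian section} of $E$ we mean a section $s=\sum_i a_is_i$, where the $s_i$ are finitely many smooth sections and the $a_i$ are independent standard Gaussian variables. Its zero set is denoted by $Z_s$. The volume of a finite set is its cardinality.

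\subsection{Random jets}

Choose coordinates $y$ centered at $x\in M$ and a local orthonormal frame of $E$. The $2$-jet of $s$ at $x$ is then the centered Gaussian vector
\[
\big(\partial^\alpha s_a(0)\big)_{|\alpha|\leq2,\ 1\leq a\leq r}.
\]
It takes values in a Euclidean space $\mathcal J$ depending only on $n$ and $r$. We write $\Lambda$ for its variance matrix and, if $\Lambda$ is positive definite, $\gamma_\Lambda$ for its density.

We shall compare it with the jet of $r$ independent copies of a stationary field. Let $\mu$ be a probability measure on $\R^n$ that has an even density and finite fourth moments, and satisfies $\int\xi_i\xi_j\,d\mu=\delta_{ij}$. Define the real symmetric matrix $\Lambda_\mu$ by
\[
\Lambda_\mu^{(\alpha,a),(\beta,b)}=\delta_{ab}\int(\ii\xi)^\alpha(-\ii\xi)^\beta\,d\mu(\xi).
\]
It is positive definite, because a non-zero polynomial cannot vanish $\mu$-almost everywhere. It is also unchanged by a constant orthogonal change of frame. In a jet with variance $\Lambda_\mu$, distinct components $s_a$ are independent, the derivatives of odd order are independent of those of even order, and
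\begin{equation}\label{eq model}
\begin{gathered}
\esp{s_a^2}=1,\qquad \esp{\partial_is_a\,\partial_js_a}=-\esp{s_a\,\partial_i\partial_js_a}=\delta_{ij},\\
\esp{\partial_i\partial_js_a\,\partial_k\partial_ls_a}=\int\xi_i\xi_j\xi_k\xi_l\,d\mu .
\end{gathered}
\end{equation}

\begin{dfn}\label{dfn close}
Let $\epsilon,\kappa>0$. A Gaussian section $s$ is \emph{$\epsilon$-close to $\mu$ at scale $\kappa$} if the following holds after $s$ is multiplied by a positive constant. Every $x\in M$ is the center of coordinates that are orthonormal at $x$ for the metric $\kappa^2g$, and in which, for some local orthonormal frame of $E$, we have $\Norm{\Lambda-\Lambda_\mu}\leq\epsilon$ in operator norm.
\end{dfn}

All our error terms come from the next lemma.

\begin{lem}\label{lem lipschitz}
Let $\mathcal N\subset\mathcal J$ be a linear subspace and $\Phi$ a Borel function of polynomial growth on $\mathcal N$. For $\Lambda$ close enough to $\Lambda_\mu$,
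\[
\int_{\mathcal N}\Phi\,\gamma_\Lambda=\int_{\mathcal N}\Phi\,\gamma_{\Lambda_\mu}+O\big(\Norm{\Lambda-\Lambda_\mu}\big).
\]
\end{lem}

\begin{proof}
On a small ball around $\Lambda_\mu$, the first derivatives of $\gamma_\Lambda(J)$ with respect to $\Lambda$ are bounded by $Ce^{-|J|^2/C}$ for some $C$. Apply the mean value inequality and integrate.
\end{proof}

\subsection{Riemannian random waves}

Here $E=M\times\R^r$ and the Gaussian section is $f=(f_1,\dots,f_r)$. The $f_a$ are independent. Their common covariance is the spectral function $e_\lambda(x,x')=\sum_i\phi_i(x)\phi_i(x')$, where $(\phi_i)$ is an orthonormal basis of $V_\lambda$.

\subsection{The real algebraic setting}

The manifold $\X$ has an antiholomorphic involution, which lifts to antilinear involutions of $\cL$ and $\cE$ preserving their norms. Sections, frames and charts are called \emph{real} if they commute with the involutions. If $\zeta_0$ is a local holomorphic frame of $\cL$ and $\varphi=-\log|\zeta_0|^2$, then $\omega=\frac{\ii}{2}\partial\bar\partial\varphi$ is a K\"ahler form. It defines the metric $g=\omega(\cdot,\ii\,\cdot)$ and the volume form $dV=\omega^n/n!$.

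The space $H^0=H^0(\X,\cE\otimes\cL^d)$ carries the $L^2$ product given by integration over $\X$ against $dV$. It is the complexification of the Euclidean space $\R H^0$ of real holomorphic sections. A standard Gaussian element of $\R H^0$ restricts to a Gaussian section of the real part $E$ of $\cE\otimes\cL^d$ over $M=\R\X$.

\section{Estimates for the covariance kernels}\label{sec kernels}

We now check that both models satisfy Definition~\ref{dfn close}.

\subsection{The spectral function}

The following local Weyl law is due to H\"ormander \cite{Hor68} for $\alpha=\beta=0$; with derivatives it is proved in \cite{Bin}.

\begin{thm}[H\"ormander, Bin]\label{thm weyl}
In normal coordinates centered at $x$, for $|\alpha|,|\beta|\leq2$ and uniformly in $x\in M$,
\[
\partial_y^\alpha\partial_{y'}^\beta e_\lambda(0,0)=\frac1{(2\pi)^n}\int_{|\xi|^2\leq\lambda}(\ii\xi)^\alpha(-\ii\xi)^\beta\,d\xi+O\!\left(\lambda^{\frac{n+|\alpha|+|\beta|-1}{2}}\right).
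\]
\end{thm}

\begin{prop}\label{prop waves}
Let $\mu$ be the uniform probability measure on the ball of radius $\sqrt{n+2}$. Then $f$ is $O(\lambda^{-1/2})$-close to $\mu$ at scale $\kappa=\sqrt{\lambda/(n+2)}$.
\end{prop}

\begin{proof}
This radius gives $\int\xi_i\xi_j\,d\mu=\delta_{ij}$. Multiply the normal coordinates by $\kappa$, divide $e_\lambda$ by the constant $(2\pi)^{-n}\Vol\{|\xi|^2\leq\lambda\}$, and substitute $\kappa\xi$ for $\xi$ in Theorem~\ref{thm weyl}.
\end{proof}

\subsection{The Bergman kernel}

In the algebraic setting the covariance of $s$ is the Bergman kernel. We use the following standard form of the $L^2$ estimate for $\bar\partial$ \cite{Hor65}. It expresses the spectral gap of the Kodaira Laplacian, see \cite[section~1.5]{MM}.

\begin{thm}[Kodaira, H\"ormander]\label{thm dbar}
Let $\Pi$ be the orthogonal projection onto $H^0$. There is a constant $C$ such that, for all large $d$, every smooth section $\sigma$ of $\cE\otimes\cL^d$ satisfies $\Norm{\sigma-\Pi\sigma}^2\leq Cd^{-1}\Norm{\bar\partial\sigma}^2$.
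\end{thm}

We also need the usual normal form for the metrics, in a version compatible with the real structures.

\begin{lem}\label{lem normal}
Each $x\in\R\X$ is the center of a real holomorphic chart $z$, carrying real holomorphic frames $\zeta_0$ of $\cL$ and $(\zeta_1,\dots,\zeta_r)$ of $\cE$, such that
\[
\varphi=|z|^2+O(|z|^4),\qquad G=I+O(|z|^2),\qquad dV=\big(1+O(|z|^2)\big)\,dz .
\]
Here $G$ is the Gram matrix of $(\zeta_1,\dots,\zeta_r)$ and $dz$ is Lebesgue measure. The metric $g$ is Euclidean at $x$. The radius of the chart and the constants do not depend on $x$.
\end{lem}

\begin{proof}
Start from a finite family of real charts and frames covering $\R\X$, and translate $x$ to the origin. We have $\varphi(\bar z)=\varphi(z)\in\R$ and $G(\bar z)=\overline{G(z)}$. So the Taylor coefficients of $\varphi$ and $G$ in $(z,\bar z)$ are real, and the changes below can all be made with real coefficients.

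Multiplying $\zeta_0$ by the exponential of a polynomial removes the holomorphic and antiholomorphic terms of degree at most $3$ from $\varphi$. After a linear change of coordinates, $\varphi=|z|^2+2\operatorname{Re}\prsc{q(z)}{z}+O(|z|^4)$ with $q$ holomorphic and quadratic. Take $z+q(z)$ as new coordinates. After a constant change of frame, $G=I+T(z)+T(z)^*+O(|z|^2)$ with $T$ complex linear. Change the frame by $I-T(z)$. By compactness, these changes and their inverses are uniformly bounded on a ball of fixed radius. The claims on $dV$ and $g$ follow from $\omega=\frac{\ii}{2}\partial\bar\partial\varphi$.
\end{proof}

\begin{prop}\label{prop alg}
Let $\mu$ be the standard Gaussian measure on $\R^n$. Then $s$ is $O(d^{-1})$-close to $\mu$ at scale $\kappa=\sqrt d$.
\end{prop}

\begin{proof}
All estimates below are uniform in $x\in\R\X$. Put $w=\sqrt d\,z$ and $R=\log d$, and read sections as $\C^r$-valued functions of $w$ in the frame $(\zeta_a\otimes\zeta_0^d)$. We renormalize the norm to $\Norm{\sigma}^2=(d/\pi)^n\int_\X|\sigma|^2dV$, which only multiplies $s$ by a constant. By Lemma~\ref{lem normal}, on $\{|w|\leq2R\}$ the integrand is $\pi^{-n}\prsc{W\sigma}{\sigma}\,dw$, where $W$ is a positive Hermitian matrix with
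\begin{equation}\label{eq weight}
W^{\pm1}=e^{\mp|w|^2}\left(I+O\!\left(\frac{1+|w|^4}{d}\right)\right).
\end{equation}
Take $P=\sum_{|\alpha|\leq2}c_\alpha w^\alpha$ with $c_\alpha\in\R^r$, normalized by
\[
\pi^{-n}\int_{\C^n}|P|^2e^{-|w|^2}dw=\sum_\alpha\alpha!\,|c_\alpha|^2=1,
\]
and set $\ell(\sigma)=\sum_\alpha\prsc{\partial^\alpha\sigma(0)}{c_\alpha}$. We claim that the linear form $\ell$ has norm $1+O(d^{-1})$ on $H^0$.

For the upper bound, let $\sigma$ be any smooth section that is holomorphic on $\mathbb B=\{|w|<R\}$. Monomials are orthogonal on $\mathbb B$ for the weight $e^{-|w|^2}$, and $\pi^{-n}\int_{\mathbb B}|w^\alpha|^2e^{-|w|^2}dw=\alpha!+O(d^{-1})$ for $|\alpha|\leq 2$. Hence $\ell(\sigma)=\pi^{-n}\int_{\mathbb B}\prsc{\sigma}{\tilde P}e^{-|w|^2}dw$, where $\tilde P$ is obtained by multiplying each $c_\alpha$ by a factor $1+O(d^{-1})$. The Cauchy--Schwarz inequality and \eqref{eq weight} give
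\begin{equation}\label{eq upper}
|\ell(\sigma)|^2\leq\Norm{\sigma}^2\,\pi^{-n}\int_{\mathbb B}\prsc{W^{-1}\tilde P}{\tilde P}\,e^{-2|w|^2}dw=\big(1+O(d^{-1})\big)\Norm{\sigma}^2 .
\end{equation}

For the lower bound, take $\sigma=\theta(w/R)P$, where $\theta$ is a fixed cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. Then $\ell(\sigma)=1$, and $\Norm{\sigma}=1+O(d^{-1})$ by \eqref{eq weight}. On the support of $\bar\partial\sigma$ we have $W=O(e^{-R^2})$, which decays faster than any power of $d$. So $\Norm{\sigma-\Pi\sigma}=O(d^{-1})$ by Theorem~\ref{thm dbar}. Since $\sigma-\Pi\sigma$ is holomorphic on $\mathbb B$, \eqref{eq upper} applies to it and gives $\ell(\Pi\sigma)=1+O(d^{-1})$. As $\Norm{\Pi\sigma}\leq\Norm{\sigma}$, the claim follows.

An orthonormal basis $(s_i)$ of $\R H^0$ is also one of $H^0$, and the $\ell(s_i)$ are real. Thus $\esp{\ell(s)^2}=\sum_i\ell(s_i)^2=1+O(d^{-1})$ for every normalized $P$. By polarization, in the holomorphic frame,
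\[
\esp{\partial^\alpha s_a(0)\,\partial^\beta s_b(0)}=\alpha!\,\delta_{\alpha\beta}\,\delta_{ab}+O(d^{-1}).
\]
The main terms are the derivatives at the origin of $\delta_{ab}\,e^{\prsc{y}{y'}}$.

Finally, $w$ restricts on $\R\X$ to coordinates $y$ that are orthonormal at $x$ for $\kappa^2g$. To pass to an orthonormal frame of $E$, multiply the components of $s$ by the matrix $e^{-d\varphi/2}G^{1/2}$, evaluated at $z=y/\sqrt d$. By Lemma~\ref{lem normal}, its $2$-jet at $y=0$ is that of $e^{-|y|^2/2}I$ up to $O(d^{-1})$. By the Leibniz rule, $\Lambda$ is therefore given, up to $O(d^{-1})$, by the derivatives of
\[
\delta_{ab}\,e^{-\frac{|y|^2}2}e^{\prsc{y}{y'}}e^{-\frac{|y'|^2}2}=\delta_{ab}\int e^{\ii\prsc{\xi}{y-y'}}d\mu(\xi).
\]
These derivatives are the entries of $\Lambda_\mu$.
\end{proof}

\section{A formula for the Euler characteristic of a zero set}\label{sec morse}

Nothing in this section is random. Let $\Sph(E)$ be the unit sphere bundle of $E$, a closed manifold of dimension $n+r-1$. To a section $s$ of $E$ we attach the function
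\[
F:\Sph(E)\to\R,\qquad F(x,u)=\prsc{s(x)}{u},
\]
and at a critical point of $F$ we set $H=-\Hess F$.

\begin{prop}\label{prop morse}
If $s$ vanishes transversally and $F$ is a Morse function, then
\[
\chi(Z_s)=(-1)^r\big(\chi(M)-N(s)\big),\qquad\text{where}\quad N(s)=\sum_{dF=0,\ F>0}\sign\det H .
\]
\end{prop}

\begin{proof}
Suppose that $F$ and $dF$ both vanish at $(x,u)$. The derivative along the fiber shows that $s(x)$ is a multiple of $u$, so $s(x)=0$. The other derivatives then show that $u$ is orthogonal to the image of $d_xs$, contradicting transversality. Hence $0$ is a regular value of $F$.

Morse theory \cite{Mil} for $-F$ now gives $N(s)=\chi(\{F\geq0\})=\chi(\{F>0\})$. The set $\{F>0\}$ is a bundle of open hemispheres over $M\setminus Z_s$, and deformation retracts onto the graph of $s/|s|$. So $N(s)=\chi(M\setminus Z_s)$.

Cover $M$ by $M\setminus Z_s$ and a tubular neighborhood of $Z_s$. Their intersection is homotopy equivalent to an $\Sph^{r-1}$-bundle over $Z_s$. By Mayer--Vietoris,
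\[
\chi(M)=N(s)+\chi(Z_s)-\chi(\Sph^{r-1})\chi(Z_s)=N(s)+(-1)^r\chi(Z_s).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec proofs}

We prove one statement for the volume and one for the Euler characteristic, each valid for any Gaussian section that is $\epsilon$-close to $\mu$. In both, $\epsilon$ is assumed smaller than a constant depending only on $\mu$ and $r$, so that $\Lambda$ is positive definite and Lemma~\ref{lem lipschitz} applies. The constants in $O(\epsilon)$ also depend only on $\mu$ and $r$.

\subsection{The Kac--Rice formula}

For a linear map $L$ between Euclidean spaces, let $\Jac L=\sqrt{\det(LL^*)}$. The following formula is classical, see \cite[chap.~6]{AW} or \cite{BSZ}; a proof is given in Appendix~\ref{app}. Recall that the derivative $d_yX$ of a section is well defined wherever $X(y)=0$.

\begin{thm}[Kac--Rice formula]\label{thm KR}
Let $Y$ be a Riemannian manifold and $v$ a standard Gaussian vector in a Euclidean space $V$. Let $X=X_v$ be a smooth section, depending linearly on $v$, of a Euclidean bundle of rank $q\leq\dim Y$ over $Y$. Assume that $X(y)$ is non-degenerate for every $y$, and let $p(y)$ be its density at $0$. Then $X$ almost surely vanishes transversally and, for every Borel function $\Phi\geq0$ on $Y\times V$,
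\[
\esp{\int_{X^{-1}(0)}\Phi(y,v)}=\int_Yp(y)\,\espcond{\Phi(y,v)\Jac(d_yX)}{X(y)=0}.
\]
Both integrals are taken for the Riemannian measures.
\end{thm}

\subsection{Proof of Theorems~\ref{thm vol waves} and~\ref{thm vol alg}}

\begin{prop}\label{prop vol}
If $s$ is $\epsilon$-close to $\mu$ at scale $\kappa$, then
\[
\esp{\Vol(Z_s)}=\big(A_{n,r}+O(\epsilon)\big)\,\kappa^r\Vol(M).
\]
\end{prop}

\begin{proof}
Replacing $g$ by $\kappa^2g$ multiplies $\Vol(M)$ by $\kappa^n$ and $\Vol(Z_s)$ by $\kappa^{n-r}$, so we may assume $\kappa=1$. Apply Theorem~\ref{thm KR} with $X=s$ and $\Phi=1$. In the chart and frame attached to $x$, the integrand at $x$ is $\int_{\mathcal N}\Jac(ds)\,\gamma_\Lambda$, where $\mathcal N\subset\mathcal J$ is the space of jets with value $0$. By Lemma~\ref{lem lipschitz} it equals $A+O(\epsilon)$, where $A$ is the Kac--Rice integrand of a section whose $1$-jet is a standard Gaussian vector.

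To find $A$, take $r$ independent standard Gaussian linear forms on $\R^{n+1}$ and restrict them to $\Sph^n$. Their $1$-jet is standard at every point, and their zero set is almost surely a great sphere of dimension $n-r$. Theorem~\ref{thm KR} gives $\Vol(\Sph^{n-r})=A\Vol(\Sph^n)$, that is $A=A_{n,r}$.
\end{proof}

Theorems~\ref{thm vol waves} and~\ref{thm vol alg} follow on inserting the values of $\kappa$ and $\epsilon$ from Propositions~\ref{prop waves} and~\ref{prop alg}.

\subsection{Proof of Theorems~\ref{thm euler waves} and~\ref{thm euler alg}}

\begin{prop}\label{prop euler}
If $n-r=2m$ is even and $s$ is $\epsilon$-close to $\mu$ at scale $\kappa$, then
\[
\esp{\chi(Z_s)}=(-1)^r\chi(M)+\big(B_{n,r}+O(\epsilon)\big)\,\kappa^n\Vol(M).
\]
\end{prop}

Together with Propositions~\ref{prop waves} and~\ref{prop alg}, this gives the two theorems. Indeed, for random waves the constant $\chi(M)$ is $O(\lambda^{(n-1)/2})$. In the algebraic case $\chi(\R\X)$ is $O(d^{n/2-1})$ if $n\geq2$, and is zero if $n=1$.

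\begin{proof}[Proof of Proposition~\ref{prop euler}]
Again we may assume $\kappa=1$. Fix $(x,u)\in\Sph(E)$ and use the chart and frame attached to $x$. Change the frame by a constant orthogonal matrix so that $u$ is its first vector; this preserves the bound $\Norm{\Lambda-\Lambda_\mu}\leq\epsilon$. Label the components of $s$ as $s_0,s_{n+1},\dots,s_{n+r-1}$, with $s_0$ the component along $u$. In coordinates $\eta=(\eta_a)_{a>n}$ on the sphere,
\[
F(y,\eta)=\sqrt{1-|\eta|^2}\;s_0(y)+\sum_{a>n}\eta_as_a(y).
\]
So at $(x,u)$, with indices $i,j\leq n<a,b$,
\begin{equation}\label{eq H}
F=s_0,\qquad dF=(\partial_is_0,\ s_a),\qquad
H=\begin{pmatrix}-\partial_i\partial_js_0&-\partial_is_b\\-\partial_js_a&\delta_{ab}\,s_0\end{pmatrix}.
\end{equation}

The vectors $s(x)$ and $dF(x,u)$ consist of coordinates of the jet, so they are non-degenerate. By Theorem~\ref{thm KR}, almost surely $s$ vanishes transversally and $F$ is Morse. Thus Proposition~\ref{prop morse} applies, and we have to compute $\esp{N(s)}$.

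Give $\Sph(E)$ any Riemannian metric. Apply Theorem~\ref{thm KR} to $X=dF$, taking for $\Phi$ the indicator functions of $\{F>0,\ \det H>0\}$ and $\{F>0,\ \det H<0\}$. Both expectations are finite by compactness, and their difference is
\begin{equation}\label{eq N}
\esp{N(s)}=\int_{\Sph(E)}p(x,u)\,\espcond{\mathbf 1_{F>0}\det H}{dF=0}.
\end{equation}
A change of basis of the tangent space with determinant $D$ multiplies $\det H$ by $D^2$, and divides both $p$ and the volume element by $|D|$. The density integrated in \eqref{eq N} is therefore independent of the metric. Along the fiber over $x$, we may compute it with the product of $g$ and the round metric, for which the coordinates $(y,\eta)$ are orthonormal at $(x,u)$. The integrand is then
\[
\int_{\mathcal N}\mathbf 1_{s_0>0}\,\det H\ \gamma_\Lambda,\qquad \mathcal N=\{\partial_is_0=0,\ s_a=0\text{ for all }i\leq n<a\}\subset\mathcal J .
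\]
By Lemma~\ref{lem lipschitz}, replacing $\Lambda$ by $\Lambda_\mu$ changes it by $O(\epsilon)$, uniformly in $(x,u)$. For the variance $\Lambda_\mu$, the vector $dF$ in \eqref{eq H} is standard and independent of $(s_0,H)$. Hence
\begin{equation}\label{eq N2}
\esp{N(s)}=\left(\frac{\Vol(\Sph^{r-1})}{(2\pi)^{\frac{n+r-1}2}}\,K+O(\epsilon)\right)\Vol(M),
\end{equation}
where $K=\esp{\mathbf 1_{s_0>0}\det H}$ is computed for a jet with variance $\Lambda_\mu$. We use the following lemma, whose proof comes next.

\begin{lem}\label{lem det}
Let $\gamma(t)=(2\pi)^{-1/2}e^{-t^2/2}$. Then
\[
K=\left(-\frac{d}{dt}\right)^{n-1}\big(t^{r-1}\gamma(t)\big)\Big|_{t=0}.
\]
\end{lem}

As $n-1=(r-1)+2m$, the lemma gives $K=(-1)^{n-1+m}(n-1)!\big/\big(\sqrt{2\pi}\,2^m m!\big)$. Insert this in \eqref{eq N2} and Proposition~\ref{prop morse}. Since $n+r$ is even and $\frac{n+r}2=n-m$, the coefficient of $\Vol(M)$ in $\esp{\chi(Z_s)}$ is, up to $O(\epsilon)$,
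\[
(-1)^m\Vol(\Sph^{r-1})\,\frac{(n-1)!}{(2\pi)^n}\,\frac{\pi^m}{m!}.
\]
This equals $B_{n,r}$, because
\[
\Vol(\Sph^n)\Vol(\Sph^{n-1})=\frac{2(2\pi)^n}{(n-1)!}\qquad\text{and}\qquad\Vol(\Sph^{2m+1})=\frac{2\pi^{m+1}}{m!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem det}]
For indices $i,j,k,l\leq n<a,b$, equations \eqref{eq model} and \eqref{eq H} give
\begin{gather*}
\esp{H_{ij}H_{kl}}=\int\xi_i\xi_j\xi_k\xi_l\,d\mu,\qquad \esp{H_{ia}H_{kb}}=\delta_{ik}\delta_{ab},\\
\esp{H_{ij}H_{ab}}=\delta_{ij}\delta_{ab}=\esp{H_{ib}H_{aj}}.
\end{gather*}
All other covariances between an entry of row $i$ and an entry of $H$ vanish. Consequently, for $i\leq n$ and \emph{all} $j,k,l\in\{1,\dots,n+r-1\}$,
\begin{equation}\label{eq sym}
\esp{H_{ij}H_{kl}}=\esp{H_{il}H_{kj}},\qquad\text{and also}\qquad\esp{H_{ij}\,s_0}=\delta_{ij}.
\end{equation}

We use Gaussian integration by parts: if $(U,U_1,U_2,\dots)$ is a centered Gaussian vector, possibly degenerate, then
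\[
\esp{U\,\Psi(U_1,U_2,\dots)}=\sum_k\esp{UU_k}\,\esp{\partial_k\Psi(U_1,U_2,\dots)}
\]
for every smooth $\Psi$ whose derivatives have polynomial growth.

Let $D_i$ be the minor of $H$ formed by the rows and columns of index at least $i$. Thus $D_1=\det H$ and $D_{n+1}=s_0^{r-1}$. Regard $D_i$ as a polynomial in unrelated variables $H_{kl}$. Fix $i\leq n$ and $\psi\in C_c^\infty(\R)$. Expand $D_i=\sum_jH_{ij}\,\partial D_i/\partial H_{ij}$ along its first row, and integrate by parts in each term:
\begin{align*}
\esp{\psi(s_0)D_i}={}&\sum_j\esp{H_{ij}\,s_0}\,\esp{\psi'(s_0)\frac{\partial D_i}{\partial H_{ij}}}\\
&+\sum_{j,k,l}\esp{H_{ij}H_{kl}}\,\esp{\psi(s_0)\frac{\partial^2D_i}{\partial H_{ij}\,\partial H_{kl}}}.
\end{align*}
The second derivative of a determinant is antisymmetric in the column indices $j,l$, while the covariance is symmetric in them by \eqref{eq sym}. So the second sum vanishes. In the first sum only $j=i$ remains, and $\partial D_i/\partial H_{ii}=D_{i+1}$. We obtain $\esp{\psi(s_0)D_i}=\esp{\psi'(s_0)D_{i+1}}$, and after $n$ steps
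\[
\esp{\psi(s_0)\det H}=\esp{\psi^{(n)}(s_0)\,s_0^{r-1}}=\int_\R\psi(t)\left(-\frac d{dt}\right)^n\big(t^{r-1}\gamma(t)\big)\,dt .
\]
As $\psi$ is arbitrary, $\gamma(t)\,\espcond{\det H}{s_0=t}=(-d/dt)^n(t^{r-1}\gamma(t))$ for almost every $t$. Integrating over $t>0$ proves the lemma.
\end{proof}

\appendix

\section{Proof of the Kac--Rice formula}\label{app}

We give the usual argument for Theorem~\ref{thm KR}, based on the coarea formula \cite[section~3.2]{Fed}. The statement is local in $Y$. We may therefore trivialize the bundle by an orthonormal frame, and choose an orthogonal splitting $V=V_0\oplus V_1$ such that $L_y:v_1\mapsto X_{v_1}(y)$ is an isomorphism from $V_1$ to $\R^q$ for all $y$.

Fix $v_0\in V_0$ and define $\Gamma:Y\to V_1$ by $\Gamma(y)=-L_y^{-1}X_{v_0}(y)$. For $v=v_0+v_1$ we have $X_v(y)=L_y(v_1-\Gamma(y))$. So the zero set of $X_v$ is $\Gamma^{-1}(v_1)$, and on it $d_yX_v=-L_y\,d_y\Gamma$. The theorems of Sard and Fubini give almost sure transversality.

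Let $\gamma_V$ be the standard Gaussian density on $V$. Apply the coarea formula to $\Gamma$, and then integrate over $v_0$:
\[
\esp{\int_{X^{-1}(0)}\Phi}=\int_Y\int_{V_0}\Phi(y,v)\,\Jac(d_yX_v)\,\frac{\gamma_V(v)}{|\det L_y|}\bigg|_{v=v_0+\Gamma(y)}dv_0 .
\]
In the linear coordinates $(v_0,X_v(y))$ on $V$, the law of $v$ has density $\gamma_V/|\det L_y|$. The inner integral is thus $p(y)\,\espcond{\Phi(y,v)\Jac(d_yX)}{X(y)=0}$, as required.\qed

\end{document}
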